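# A short proof of the Fernando–Pène expansions in the central and local limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernando and Pène proved three general theorems for weighted sums: the global and local expansions in the mixing local limit theorem, and the Edgeworth expansion. We derive all three from one estimate, obtained by applying Cauchy's inequality to an explicit entire function. We also give an elementary passage from transfer operators to these theorems. If the observable lies in $L^p$ with $p>r+2$, the required Taylor expansion of the leading eigenvalue follows from the trivial bound $\|S_n\|_p\le n\|\phi\|_p$. No chain of Banach spaces and no derivative of an operator is then needed.

## 1. Known results and what is new

For independent summands these expansions are classical [BR, Pe]. For dynamical systems, Edgeworth expansions were obtained by Coelho and Parry [CP] for subshifts. Fernando and Liverani [FL] obtained Edgeworth and local expansions under general spectral hypotheses. Hervé and Pène [HP] obtained first-order expansions for Markov chains under nearly optimal moment conditions.

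Fernando and Pène [FP] treat arbitrary order, weights at both endpoints, hyperbolic systems and unbounded observables. Their three main theorems are Theorems 1.1, 1.2 and 1.6. (Numbering and statements refer to the arXiv version of August 2020.) To apply them to dynamics, they use the Keller–Liverani theorem [KL] and the resolvent calculus of [HP] on a double chain of Banach spaces. Later work applies these methods to new systems [FS, CF] or obtains non-uniform expansions under other hypotheses [Ha]. I know of no later simplification of the general theorems.

This paper makes two simplifications.

**The main theorems (Theorem 1, proved in §3).** We treat $ns^2$ as a parameter independent of the frequency $s$. One Cauchy estimate then gives all the correction terms and their remainder. This removes the multiplication and regrouping of truncated series, the logarithmic frequency cutoff and the Poisson summation used in [FP]. The local expansion becomes a corollary of the global one.

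**The dynamical criterion (Theorem 2, proved in §5).** The leading eigenvalue is, up to an exponentially small error, a quotient of two characteristic functions. Its Taylor expansion can therefore be read off from sums of length about $\log(1/|s|)$. When $p>r+2$, this removes from the hypotheses both the chain of spaces and all differentiability assumptions. The subshift and Young tower examples of [FP] all have $p>r+2$. At the endpoint $p=r+2$ we keep a chain, and a short induction replaces the resolvent calculus.

Beyond textbook analysis, the only result we quote is Esseen's smoothing inequality. We do not revisit the verification of hypotheses for particular systems in Part II of [FP].

Several devices are borrowed. The Fourier framework and expansion in an auxiliary variable are classical [BR]. Lemma 5 is the standard two-step use of a Doeblin–Fortet inequality (see [KL, Ga]). The telescoping of polynomials in Lemma 7 is familiar from Campanato's work [Ca]. The endpoint induction is the Rayleigh–Schrödinger recursion.

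## 2. The main theorem

Let $\mathbb X=\mathbb R$ or $\mathbb Z$, with Lebesgue or counting measure $dx$, and let $\mathbb X^*=\mathbb R$ or $[-\pi,\pi]$ respectively. Let $S_n$ be $\mathbb X$-valued random variables and $W_n$ real integrable weights. In [FP], $W_n=\psi_n\xi_n$. Put
$$\Phi_n(s)=\mathbb E\big(W_ne^{isS_n}\big).$$
We write $O(n^{-\infty})$ for a quantity that is $O(n^{-A})$ for every $A$. Constants $C,c>0$ may change, and hypotheses need only hold for large $n$. Fix an integer $r\ge0$.

**$(\alpha_r)$** On some interval $[-\delta,\delta]$ we have $\Phi_n=\lambda^nH_n$, where $\lambda,H_n\in C^{r+2}$ and $\lambda(s)=1-\sigma^2s^2/2+o(s^2)$ with $\sigma>0$. For $0\le j\le r+2$,
$$H_n^{(j)}(0)=B_j+O(n^{-\infty}),\qquad |\lambda(s)^nH_n^{(j)}(s)|\le b_n,$$
where $b_n=O(n^\varepsilon)$ for every $\varepsilon>0$.

**$(\beta)$** $\Phi_n=O(n^{-\infty})$ uniformly on compact subsets of $\mathbb X^*\setminus\{0\}$.

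**$(\gamma)$** Either $\mathbb X=\mathbb Z$, or there are $K,\alpha_1>0$ and $\alpha\ge0$ such that, uniformly for $|s|>K$,
$$|\Phi_n(s)|\le C|s|^{1+\alpha}\Big(O(n^{-\infty})+e^{-cn^{\alpha_1}|s|^{-\alpha}}\Big).$$

**$(\delta_\tau)$** $\mathbb X=\mathbb R$, and for every $M>0$ there is $K>0$ with
$$\int_{K<|s|<Mn^{(\tau-1)/2}}|\Phi_n(s)|\,\frac{ds}{|s|}=o(n^{-\tau/2}).$$

Each is implied by the hypothesis of the same name in [FP].

For a continuous integrable $g:\mathbb X\to\mathbb C$, put $\hat g(s)=\int_{\mathbb X}e^{-isx}g(x)\,dx$ and
$$C^m(g)=\sup_{s\in\mathbb X^*}|\hat g(s)|\max(1,|s|)^m,\qquad C^m_{r+1}(g)=C^m(g)+\|\hat g^{(r+1)}\|_\infty .$$
The second quantity is used when $\hat g\in C^{r+1}$. A moment $\int x^lg\,dx$ that does not converge absolutely is understood as $i^l\hat g^{(l)}(0)$.

Call $m$ *$\tau$-admissible* if $\mathbb X=\mathbb Z$ and $m=0$, or if $\mathbb X=\mathbb R$ and
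$$m=q+2,\qquad q>\alpha\Big(1+\frac{\tau}{2\alpha_1}\Big).$$
Let $\mathfrak n$ and $\mathfrak N$ be the density and distribution function of $N(0,\sigma^2)$.

**Theorem 1.** *Assume $(\alpha_r)$ and $(\beta)$. There are polynomials $R_j,Q_j,P_j$ with the following properties. The $o(\cdot)$ terms are uniform in $g$ and $x$.*

*(a) Assume $(\gamma)$. If $0\le\tau\le r+1$ and $m$ is $\tau$-admissible, then*
$$\mathbb E\big(W_ng(S_n)\big)=\sum_{j=0}^r n^{-(j+1)/2}\int_{\mathbb X}(R_j\mathfrak n)(x/\sqrt n)\,g(x)\,dx+C^m(g)\,o(n^{-\tau/2}).$$

*(b) Assume $(\gamma)$. If $m$ is $(r+1)$-admissible, then*
$$\sqrt n\,\mathbb E\big(W_ng(S_n)\big)=\sum_{j=0}^{\lfloor r/2\rfloor}n^{-j}\int_{\mathbb X}Q_j(x)g(x)\,dx+C^m_{r+1}(g)\,o(n^{-r/2}).$$

*(c) Assume $(\delta_\tau)$ for a real $\tau\ge1$, and let $W_n$ be the density of a probability measure $\mathbb P_n$. Then*
$$\mathbb P_n(S_n\le x\sqrt n)=\mathfrak N(x)+\mathfrak n(x)\sum_{1\le j\le\min(r,\tau)}n^{-j/2}P_j(x)+o\big(n^{-\min(r,\tau)/2}\big).$$

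Part (a) with $\tau=r$ is [FP, Theorem 1.1]. Parts (b) and (c) are [FP, Theorems 1.2 and 1.6]. Their Corollaries 1.7 and 1.8 are special cases of (c), since $(\delta_1)$ holds with $K=M$.

The factor $n^{-(j+1)/2}$ in (a) is misprinted in [FP] as $n^{-(j-1)/2}$, which would make the leading term grow like $\sqrt n$. Also, their $(\alpha)$ is printed with the bound $b_ne^{-\sigma^2s^2/8}+O(n^{-\infty})$, while their proof uses the stronger factor $e^{-n\sigma^2s^2/8}$. Our $(\alpha_r)$ covers both readings.

## 3. Proof of Theorem 1

We may decrease $\delta$ whenever convenient. Call a sequence of functions $\mathcal E_n$ *negligible* if the (upper) integral
$$\int_{-\delta}^{\delta}|\mathcal E_n(s)|\,\big(\sqrt n+|s|^{-1}\big)\,ds$$
is $o(n^{-r/2})$. Under $s=t/\sqrt n$, the measure here becomes $(1+|t|^{-1})\,dt$. Hence, for $\eta>0$, functions bounded by any of
$$C|s|^{r+\eta}e^{-cns^2},\qquad ns^2\,o(|s|^r)\,e^{-cns^2},\qquad O(n^{-\infty})\,|s|^\eta \tag{1}$$
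are negligible. For the second bound, use dominated convergence.

We will use only the following consequence of $(\alpha_r)$.

**$(T_r)$** There are a function $\lambda$ and polynomials $U,B$, with $U(0)=-\sigma^2/2<0$, such that

- $\log\lambda(s)=s^2U(s)+o(|s|^{r+2})$ as $s\to0$;
- $e_n:=\Phi_n(0)-B(0)=o(n^{-r/2})$;
- $\Phi_n-\lambda^n(B+e_n)$ is negligible.

**Lemma 3.** *$(\alpha_r)$ implies $(T_r)$.*

*Proof.* Taylor's theorem gives $U$. Put $B(s)=\sum_{j\le r}B_js^j/j!$, so that $e_n=O(n^{-\infty})$.

The function $\log|\lambda|$ has derivative $0$ at $0$ and second derivative at most $-2c$ nearby. Therefore $|\lambda(s)/\lambda(y)|\le e^{-cs(s-y)}$ for $0\le y\le s\le\delta$. Taylor's formula with integral remainder gives
$$\Big|\Phi_n(s)-\lambda(s)^n\sum_{j\le r}H_n^{(j)}(0)\frac{s^j}{j!}\Big|\le b_n\int_0^s(s-y)^re^{-cns(s-y)}\,dy\le Cb_n\min\Big(s,\frac1{ns}\Big)^{r+1}.$$
The same holds with $|s|$ for $s<0$. The weighted integral of this bound is $O(b_nn^{-(r+1)/2}\log n)$, so it is negligible. Replacing $H_n^{(j)}(0)$ by $B_j$ for $j\ge1$ costs $O(n^{-\infty})|s|$. ∎

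**Lemma 4 (the main estimate).** *Under $(T_r)$ there are polynomials $A_0=B(0),A_1,\dots,A_r$ such that*
$$G_n(s)=e^{-n\sigma^2s^2/2}\sum_{j=0}^r s^jA_j(ns^2)$$
*satisfies $G_n(-s)=\overline{G_n(s)}$ and, for $|s|\le\delta$,*
$$|\Phi_n(s)-G_n(s)|\le|e_n|e^{-cns^2}+\text{negligible}. \tag{2}$$

*Proof.* Choose $\delta$ so that $\operatorname{Re}U(z)\le-c$ for complex $|z|\le2\delta$, and $|\lambda(s)|\le e^{-cs^2}$ for real $|s|\le\delta$. For a parameter $u\ge0$, expand the entire function
$$B(z)e^{uU(z)}=e^{-\sigma^2u/2}\sum_{j\ge0}A_j(u)z^j .$$
Each $A_j$ is a polynomial. The left side is at most $Ce^{-cu}$ in modulus on $|z|\le2\delta$. By Cauchy's inequality, the terms with $j>r$ sum to $O(|z|^{r+1}e^{-cu})$ on $|z|\le\delta$. Taking $z=s$ and $u=ns^2$ gives
$$\big|B(s)e^{ns^2U(s)}-G_n(s)\big|\le C|s|^{r+1}e^{-cns^2}.$$
The inequality $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$ gives
$$\big|\lambda(s)^n-e^{ns^2U(s)}\big|\le ns^2\,o(|s|^r)\,e^{-cns^2}.$$
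Both errors are negligible by (1), which proves (2).

Finally, $\Phi_n(-s)=\overline{\Phi_n(s)}$. So replacing $G_n(s)$ by $\frac12\big(G_n(s)+\overline{G_n(-s)}\big)$ preserves both its form and (2). ∎

With $D=i\,d/dx$, define polynomials $R_j$ by $R_j\mathfrak n=D^jA_j(D^2)\mathfrak n$. Then
$$d_n(x):=\frac1{2\pi}\int_{\mathbb R}e^{-isx}G_n(s)\,ds=\sum_{j=0}^rn^{-(j+1)/2}(R_j\mathfrak n)(x/\sqrt n)$$
is real. Note also that $\int_{|s|>\delta}|G_n|=O(n^{-\infty})$.

**Proof of (a).** Fourier inversion and Fubini's theorem give
$$\mathbb E\big(W_ng(S_n)\big)=\frac1{2\pi}\int_{\mathbb X^*}\hat g\,\Phi_n\,ds,\qquad \int_{\mathbb X}g\,d_n\,dx=\frac1{2\pi}\int_{\mathbb R}\hat g\,G_n\,ds. \tag{3}$$
When $\mathbb X=\mathbb Z$, $\hat g$ is periodic. In both cases $|\hat g|\le C^m(g)$ on $\mathbb R$. By (2), the range $|s|\le\delta$ contributes $C^m(g)\,o(n^{-(r+1)/2})$ to the difference of the two expressions.

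It remains to bound the integral of $|\hat g\Phi_n|$ over $s\in\mathbb X^*$ with $|s|>\delta$. For $\mathbb X=\mathbb Z$, use $(\beta)$. For $\mathbb X=\mathbb R$, admissibility gives $\theta>0$ with
$$\alpha\theta<\alpha_1,\qquad \theta(q-\alpha)>\tau/2.$$
On $\delta\le|s|\le n^\theta$, hypotheses $(\beta)$ and $(\gamma)$ give $\Phi_n=O(n^{-\infty})$. On $|s|>n^\theta$ we have $|\hat g\Phi_n|\le C\,C^m(g)|s|^{\alpha-q-1}$, whose integral is $C^m(g)\,O(n^{-\theta(q-\alpha)})$. ∎

**Proof of (b).** Put $N=C^m_{r+1}(g)$ and $g_l=\hat g^{(l)}(0)/l!$. On $\mathbb R$,
$$\hat g(s)=\sum_{l\le r}g_ls^l+O(N|s|^{r+1}).$$
The polynomial is $O(N)$ on $[-1,1]$, so each $g_l$ is $O(N)$. Insert this in the second identity of (3) and put $s=t/\sqrt n$:
$$\sqrt n\int_{\mathbb X} g\,d_n\,dx=\sum_{j,l\le r}\frac{c_{jl}\,g_l}{n^{(j+l)/2}}+O\big(Nn^{-(r+1)/2}\big),\qquad c_{jl}=\frac1{2\pi}\int_{\mathbb R}t^{j+l}A_j(t^2)e^{-\sigma^2t^2/2}\,dt.$$
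Terms with $j+l$ odd vanish, and terms with $j+l>r$ belong to the error. Part (a) with $\tau=r+1$ now gives (b), with
$$Q_k(x)=\sum_{j+l=2k}c_{jl}\frac{(-ix)^l}{l!}.\qquad∎$$

**Proof of (c).** We use Esseen's smoothing inequality [Pe, Ch. V, Theorem 2]. Let $F$ be a distribution function with characteristic function $\Phi$. Let $d$ be real, continuous, bounded and integrable, with $\int d=1$, and put $G(s)=\int e^{isx}d(x)\,dx$. Then, for every $T>0$,
$$\sup_x\Big|F(x)-\int_{-\infty}^xd\Big|\le C_0\int_{-T}^T|\Phi-G|\,\frac{ds}{|s|}+C_0\frac{\|d\|_\infty}T,$$
where $C_0$ is an absolute constant.

Here $\Phi_n(0)=1$, so $B(0)=1$ and $e_n=0$. Take $d=d_n$ and $T=Mn^{(\tau-1)/2}$. The last term is at most $Cn^{-\tau/2}/M$. The integral over $|s|\le\delta$ is $o(n^{-r/2})$ by (2). The rest of the integral is $o(n^{-\tau/2})$ by $(\beta)$ and $(\delta_\tau)$. Since $M$ is arbitrary,
$$\mathbb P_n(S_n\le x\sqrt n)=\sum_{j=0}^r n^{-j/2}\int_{-\infty}^xR_j\mathfrak n+o\big(n^{-\min(r,\tau)/2}\big).$$
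We have $R_0=1$. For $j\ge1$, $R_j\mathfrak n$ is a combination of derivatives of $\mathfrak n$ of positive order, so its primitive is $P_j\mathfrak n$ for a polynomial $P_j$. Terms with $j>\tau$ belong to the error. ∎

This proves Theorem 1, and shows that it holds with $(T_r)$ in place of $(\alpha_r)$.

## 4. The dynamical criterion

Let $(f,\mu)$ and $(\bar F,\bar\nu)$ be factors of one probability preserving system $(F,\nu)$. We lift all functions to the latter and write $\mathbb E$ for all three integrals. Let $\phi,\psi,\xi$ be real observables for $f$. Assume that $\phi$ is $\mathbb X$-valued, centered and not a coboundary in $L^2(\mu)$. Take
$$S_n=\sum_{j<n}\phi\circ f^j,\qquad W_n=\psi\cdot\xi\circ f^n.$$

**(H1) Moments.** We have $\phi=\bar\phi+\chi-\chi\circ F$, where $\bar\phi$ is an observable for $\bar F$ and $\bar\phi,\chi$ are real functions in $L^p$, with $r+2\le p<\infty$. Also $\psi\in L^{p_1}$ and $\xi\in L^{p_2}$, where $1/p_1+1/p_2+(r+1)/p\le1$.

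Let $\bar S_n$ be the Birkhoff sums of $\bar\phi$. Let $L$ be the transfer operator of $(\bar F,\bar\nu)$, and put $L_sh=L(e^{is\bar\phi}h)$. Suppose that each $L_s$ is bounded on a Banach space $(\mathcal B,\|\cdot\|)$ with $1\in\mathcal B\hookrightarrow L^{p_0}(\bar\nu)$, where $p_0\ge1$. Put
$$\mathcal B_0=\{h\in\mathcal B:\mathbb Eh=0\},\qquad \|w\|_{\mathcal B'}=\sup_{\|h\|\le1}|\mathbb E(wh)|.$$

Fix a *weak norm* $|\cdot|_w$, equal either to $\|\cdot\|$ or to the $L^{p_0}$ norm. The *mixed norm* is the operator norm from $\|\cdot\|$ to $|\cdot|_w$. Call $t$ *regular* if $L_s\to L_t$ in mixed norm as $s\to t$ and, when the weak norm is the $L^{p_0}$ norm, there is $\kappa\in(0,1)$ such that
$$\|L_s^nh\|\le C\kappa^n\|h\|+C|h|_w\qquad\text{for all } n,\ h,\text{ and all } s \text{ near } t. \tag{4}$$

**(H2) Mixing.** The point $0$ is regular, and $L^n\to0$ on $\mathcal B_0$ in mixed norm.

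**(H3) Approximation.** Put $h_{k,s,\psi}=(\psi e^{is\chi})\circ F^k\,e^{-is\bar S_k}$, and likewise for $\xi$. There are $\vartheta\in(0,1)$ and observables $u_{k,s},w_{k,s}$ for $\bar F$ such that, for all $k$ and $s$,
$$\|h_{k,s,\psi}-u_{k,s}\|_{p_1}+\|h_{k,-s,\xi}-w_{k,s}\|_{p_2}\le C(1+|s|)\vartheta^k,$$
$$\|u_{k,s}\|_{p_1}\le C,\qquad \|L_s^{2k}u_{k,s}\|+\|w_{k,s}\|_{\mathcal B'}\le C(1+|s|).$$
As in [FP], one may instead assume this for $k=0$ alone, with zero error in the first line. In that case take $k=0$ throughout. This is the expanding case, with $\psi\in\mathcal B$ and $\|\xi\|_{\mathcal B'}<\infty$.

**(H4)** Either $p>r+2$, or $\sum_n\|L^n\bar\phi\|_2<\infty$ and there are Banach spaces $\mathcal B\hookrightarrow Y_0\hookrightarrow\dots\hookrightarrow Y_{r+2}\hookrightarrow L^1$ such that:

- $L$ is bounded on each $Y_j$, and $L^n\to\mathbb E$ in operator norm there;
- $s\mapsto L_s$ is continuous at $0$ in the operator norm from $\mathcal B$ to $Y_0$;
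- for $j\ge1$ it is $C^j$ near $0$ from $Y_l$ to $Y_{l+j}$, with $L_0^{(j)}h=L((i\bar\phi)^jh)$.

**Theorem 2.** *Assume (H1)–(H4).*

*(a) $(T_r)$ holds, with $\sigma>0$ and $B(0)=\mathbb E\psi\,\mathbb E\xi$.*

*(b) If every $t\in\mathbb X^*\setminus\{0\}$ is regular and satisfies $L_t^n\to0$ in mixed norm, then $(\beta)$ holds.*

*(c) For Banach spaces $\mathcal B_1,\mathcal B_2\hookrightarrow L^1$, put*
$$\Omega_n(s)=\|L_s^n\|_{\mathcal B_1\to\mathcal B_2}\,\sup_k\big(\|L_s^{2k}u_{k,s}\|_{\mathcal B_1}\|w_{k,s}\|_{\mathcal B_2'}\big).$$
*If $\Omega_n$ satisfies the bound in $(\gamma)$ or $(\delta_\tau)$, then so does $\Phi_n$.*

**Comparison with [FP].** Their assumptions (0), (A)[$r$] and (B)(1,3) imply (H1)–(H4). Take $p=r_0+2$, $\mathcal B=\mathcal X_0$ and $Y_j=\mathcal X_j^{(+)}$. Only the case $j=0$ of their (A)(2) is needed. Their (C) and (D) give the two hypotheses in (c), and their (B)(2) gives $L_t^n\to0$ in (b).

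There is one difference, which does not affect Theorem 1. When the spaces are distinct, (b) asks for (4) near every $t$, whereas their (A)(4) states it only near $0$. The proof of [FP, Proposition 1.12] iterates an operator bound between two different spaces, and I cannot justify that step without such an assumption. For Young towers they do state (4) on every bounded interval [FP, Lemma A.4].

## 5. Proof of Theorem 2

### 5.1. Reduction to the operators

We have $S_n=\bar S_n+\chi-\chi\circ F^n$ and $\bar S_n\circ F^k=\bar S_n-\bar S_k+\bar S_k\circ F^n$. Composing the integrand of $\Phi_n$ with $F^k$ therefore gives
$$\Phi_n(s)=\mathbb E\big(h_{k,s,\psi}\,e^{is\bar S_n}\,h_{k,-s,\xi}\circ F^n\big).$$
By (H3), Hölder's inequality and the definition of $L$, for $n\ge2k$,
$$\Phi_n(s)=\mathbb E\big(w_{k,s}\,L_s^{n-2k}(L_s^{2k}u_{k,s})\big)+O\big((1+|s|)\vartheta^k\big). \tag{5}$$
Take $k=\lfloor n/4\rfloor$. Then $|\Phi_n|\le\Omega_{n-2k}+C(1+|s|)\vartheta^k$ and $n-2k\ge n/2$. This proves (c); for $(\delta_\tau)$, apply the hypothesis with $2^{(\tau-1)/2}M$ in place of $M$.

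If $t$ is regular, then for each fixed $N$,
$$L_s^N\to L_t^N\quad\text{in mixed norm as }s\to t. \tag{6}$$
This is clear when $|\cdot|_w=\|\cdot\|$. Otherwise, use the identity $L_s^N-L_t^N=\sum_{j<N}L_s^{N-1-j}(L_s-L_t)L_t^j$ and the fact that $L_s$ contracts $L^{p_0}$. In both cases $\|L_s\|$ is bounded near $t$.

**Lemma 5.** *Let $t$ be regular, and suppose $L_t^n\to0$ in mixed norm on a subspace $V\subset\mathcal B$. For every $\varepsilon>0$ there is $N$ such that $\|L_s^Nh\|\le\varepsilon\|h\|$ for all $h\in V$ and all $s$ near $t$.*

*Proof.* When the two norms coincide, use (6). Otherwise, two applications of (4) give
$$\|L_s^{2n}h\|\le C\kappa^n\|h\|+C|L_t^nh|_w+C|(L_s^n-L_t^n)h|_w.$$
Choose $n$ large, and then $s$ close to $t$. ∎

Under the hypothesis of (b), take $V=\mathcal B$ and $\varepsilon=1/2$. By compactness, $\|L_s^n\|$ decays exponentially, uniformly on compact subsets of $\mathbb X^*\setminus\{0\}$. With (5), this proves (b).

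Taking $t=0$ and $V=\mathcal B_0$ shows that $L^n\to\mathbb E$ in operator norm. By (5) and (H3), $\Phi_n(0)\to\mathbb E\psi\,\mathbb E\xi$.

### 5.2. The leading eigenvalue

**Lemma 6.** *There are $\delta>0$ and $\rho\in(0,1)$ such that, for $|s|\le\delta$, $L_s$ has an eigenvalue $\lambda(s)$ and a corresponding eigenvector $v_s$ satisfying*
$$\mathbb Ev_s=1,\qquad\|v_s\|\le C,\qquad\|(L_s-\lambda(s))L_s^n\|\le C\rho^n .$$
*Moreover, $\lambda(s)\to\lambda(0)=1$ as $s\to0$.*

*Proof.* There is $M\ge\|1\|$ such that, for each $N$, $\|L_s^N1\|\le M$ for all sufficiently small $s$. This follows from (4), or from (6) and $L1=1$ when the norms coincide. Put $R=M+1$, and fix $\varepsilon$ small in terms of $R$ and $\|\mathbb E\|$.

By Lemma 5, (6) and $\mathbb EL=\mathbb E$, some power $T=L_s^N$ satisfies, for all small $s$,
$$\|Th\|\le\varepsilon\|h\|\quad(h\in\mathcal B_0),\qquad |\mathbb ETh-\mathbb Eh|\le\varepsilon\|h\|\quad(h\in\mathcal B).$$
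On the closed set $\{v:\mathbb Ev=1,\ \|v\|\le R\}$, consider
$$\Gamma v=Tv+(1-\mathbb ETv)v.$$
We have $\mathbb E\Gamma v=1$ and, writing $Tv=T1+T(v-1)$,
$$\|\Gamma v\|\le M+(2R+R^2)\varepsilon,\qquad \|\Gamma v-\Gamma v'\|\le(1+2R)\varepsilon\|v-v'\|.$$
So $\Gamma$ has a fixed point $v_s$. It satisfies $Tv_s=\Lambda v_s$ with $|\Lambda|\ge1-R\varepsilon>\varepsilon$.

Put $\lambda(s)=\mathbb EL_sv_s$. The vector $h=L_sv_s-\lambda(s)v_s$ lies in $\mathcal B_0$ and satisfies $Th=\Lambda h$, so $h=0$. Also $\lambda(s)-1=\mathbb E(L_s-L)v_s\to0$.

Finally, let $\Pi h=h-(\mathbb Eh)v_s\in\mathcal B_0$. Then $\|T\Pi\|\le\varepsilon(1+R\|\mathbb E\|)\le1/2$. By induction, $T^j-(T\Pi)^j$ takes values in $\mathbb Cv_s$, which $L_s-\lambda(s)$ annihilates. Hence $\|(L_s-\lambda(s))T^j\|\le C2^{-j}$. Take $\rho=2^{-1/N}$. ∎

Let $\bar\Phi_n(s)=\mathbb Ee^{is\bar S_n}=\mathbb EL_s^n1$. Apply Lemma 6, together with (5) at times $n$ and $n+1$ with the same $k$. After increasing $\rho<1$, we get
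$$|\bar\Phi_{n+1}-\lambda\bar\Phi_n|+|\Phi_{n+1}-\lambda\Phi_n|\le C\rho^n\qquad(|s|\le\delta). \tag{7}$$
Decrease $\delta$ so that $|\lambda|\ge\sqrt\rho$. Summing (7) shows that $H=\lim\lambda^{-n}\Phi_n$ exists and that
$$|\Phi_n-\lambda^nH|\le C\rho^n. \tag{8}$$
It remains to show that $\lambda$ and $H$ have Taylor expansions at $0$.

### 5.3. Taylor expansions from moments

Let $\ell\ge1$ be real. Call a sequence of functions $a_n$ *$\ell$-tame* if, uniformly for large $n$ and $|ns|\le c$,
$$a_n(s)=\pi_n(s)+O(|ns|^\ell),\qquad \pi_n(s)=\sum_{0\le j<\ell}c_{n,j}(ns)^j,$$
with bounded coefficients $c_{n,j}$. This is a uniform Taylor expansion in the variable $ns$. It is therefore preserved by products and exponentials, and by reciprocals when $a_n(0)=1$.

We have $|e^{ix}-\sum_{j<\ell}(ix)^j/j!|\le C|x|^\ell$ for real $x$, and $\|S_n\|_p+\|\bar S_n\|_p\le Cn$. So, by Hölder's inequality, $\bar\Phi_n$ and $\bar\Phi_{n+1}$ are $p$-tame, and $\Phi_n$ is $(r+1)$-tame.

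**Lemma 7.** *Let $a_n$ be $\ell$-tame. Suppose that a function $a$ satisfies $|a(s)-a_n(s)|\le C\rho^n$ for $|ns|\le c$, where $\rho\in(0,1)$. Then the polynomials $\pi_n$ converge exponentially fast to a polynomial $\pi$, and*
$$a(s)=\pi(s)+O\big(\big|s\log|s|\big|^\ell\big)\qquad(s\to0).$$

*Proof.* Put $\theta=\rho^{1/\ell}$. For large $n$,
$$|a-\pi_n|\le Cn^\ell\theta^{\ell n}\qquad\text{on }|s|\le\theta^n. \tag{9}$$
So $\pi_{n+1}-\pi_n$ obeys the same bound on $|s|\le\theta^{n+1}$. Rescale this interval to $[-1,1]$ and use equivalence of norms on polynomials of bounded degree. The coefficient of $s^j$ in $\pi_{n+1}-\pi_n$ is then $O(n^\ell\theta^{(\ell-j)n})$.

Since $j<\ell$, these bounds are summable. Thus $\pi_n\to\pi$, and the coefficients of $\pi-\pi_n$ obey the same bounds. Hence (9) holds with $\pi$ in place of $\pi_n$. Given a small $s\ne0$, choose $n$ with $\theta^{n+1}<|s|\le\theta^n$. For $s=0$, let $n\to\infty$. ∎

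**The eigenvalue, when $p>r+2$.** For $|ns|\le c$ we have $|\bar\Phi_n|\ge1/2$. By (7), Lemma 7 applies to
$$a=\lambda,\qquad a_n=\bar\Phi_{n+1}/\bar\Phi_n,\qquad \ell=p.$$
So $\lambda$ equals a polynomial up to $o(|s|^{r+2})$. Since $\mathbb E\bar S_n=0$,
$$\pi_n(s)=1-\tfrac12\big(\mathbb E\bar S_{n+1}^2-\mathbb E\bar S_n^2\big)s^2+\cdots.$$
Exponential convergence gives $\mathbb E\bar S_n^2=n\sigma^2+O(1)$ for some $\sigma\ge0$. Therefore
$$\lambda(s)=1-\tfrac12\sigma^2s^2+o(s^2),\qquad\text{and}\qquad\sigma=0\ \Longrightarrow\ \sup_n\|\bar S_n\|_2<\infty. \tag{10}$$
The same expansion and (10) are proved for the endpoint in §5.4.

**Positivity of $\sigma$.** If $\sigma=0$, then $S_n$ is bounded in $L^2$. The averages $h_N=N^{-1}\sum_{n=1}^NS_n$ satisfy
$$h_N-h_N\circ f=\phi-N^{-1}S_N\circ f.$$
A weak limit point $h$ then gives $\phi=h-h\circ f$, which is excluded. So $\sigma>0$, and the first item of $(T_r)$ holds. Decrease $\delta$ so that $|\lambda(s)|\le e^{-cs^2}$.

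**The amplitude.** The expansion of $\log\lambda$ shows that $n\log\lambda$ is $(r+1)$-tame. Hence so is $\lambda^{-n}\Phi_n$, which differs from $H$ by $O(\rho^{n/2})$, by (8). Lemma 7 gives a polynomial $B$ with
$$H(s)=B(s)+O(|s|^{r+1/2}).$$
By (8), $e_n=\Phi_n(0)-B(0)=O(\rho^n)$. In particular $B(0)=\mathbb E\psi\,\mathbb E\xi$. By (1), $\lambda^n(H-B)$ is negligible.

The remaining error $\Phi_n-\lambda^n(H+e_n)$ is $O(\rho^n)$ by (8). It is also $O(n|s|^{1/2})$, because it vanishes at $0$ and
$$|\Phi_n(s)-\Phi_n(0)|\le Cn|s|,\qquad|\lambda(s)^n-1|\le Cns^2,\qquad|H(s)-H(0)|\le C|s|^{1/2}.$$
The geometric mean of the two bounds is $O(n^{-\infty})|s|^{1/4}$, which is negligible. This proves $(T_r)$.

### 5.4. The endpoint $p=r+2$

Put $\Delta_s=L_s-L$. The operator $Z=\sum_{n\ge0}L^n(I-\mathbb E)$ is bounded on each $Y_j$, since $L^n-\mathbb E=(L-\mathbb E)^n$ tends to $0$ in norm and hence does so exponentially. The eigenvalue equation gives
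$$\lambda-1=\mathbb E\Delta_sv_s,\qquad v_s=1+Z\big(\Delta_sv_s-(\lambda-1)v_s\big). \tag{11}$$

Say that a vector-valued function of $s$ *has order $j$* if it equals $\sum_{l\le j}s^ly_l+o(|s|^j)$ in $Y_j$, with $y_l\in Y_l$. Since $v_s$ is bounded in $\mathcal B$, (11) gives $v_s\to1$ in $Y_0$. So $v_s$ has order $0$.

Suppose $v_s$ has order $j<r+2$, with coefficients $y_l$. By (H4), $\Delta_s=O(|s|)$ from $Y_j$ to $Y_{j+1}$, and
$$\Delta_sy_l=\sum_{k=1}^{j+1-l}\frac{s^k}{k!}L_0^{(k)}y_l+o(|s|^{j+1-l})\quad\text{in }Y_{j+1},\qquad L_0^{(k)}y_l\in Y_{l+k}.$$
Thus $\Delta_sv_s$ has order $j+1$, with no constant term. By (11), $\lambda-1$ has a Taylor expansion to order $j+1$, with no constant term. Hence $(\lambda-1)v_s$ has order $j+1$, and by (11) so does $v_s$. By induction, $\lambda$ equals a polynomial up to $o(|s|^{r+2})$.

The linear coefficient of $\lambda$ is $i\mathbb E\bar\phi=0$. By (11), $y_1=i\zeta$, where $\zeta=\sum_{n\ge1}L^n\bar\phi\in L^2$. So the quadratic coefficient of $\lambda$ is $-\sigma^2/2$, where
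$$\sigma^2=\mathbb E\bar\phi^2+2\mathbb E(\bar\phi\zeta)=\|\bar\phi+\zeta-\zeta\circ\bar F\|_2^2.$$
The last equality uses $L(\bar\phi+\zeta)=\zeta$. If $\sigma=0$, then $\|\bar S_n\|_2\le2\|\zeta\|_2$. This gives (10) and completes the proof of Theorem 2. ∎
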